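\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Superconductivity of Multicomponent Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a gas of point-like anyons with $q\ge2$ internal states and statistics parameter $\alpha=1-1/q$, governed by the scale-invariant Pauli Hamiltonian, is a superconductor of charge $q$. Its ground states have off-diagonal long-range order, flux is quantized in units of $2\pi/q$ with an energy barrier of the order of the density, and the ground-state energy has a Meissner kink at zero magnetic field. The statistics is kept fixed, and all bounds are uniform in the thermodynamic limit.
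\end{abstract}

\maketitle

\section{Introduction}

Identical particles in two dimensions may acquire an arbitrary phase $e^{i\pi\alpha}$ when two of them are exchanged. Such particles, called anyons, can be described as bosons or fermions that carry Aharonov--Bohm fluxes. The fluxes couple every particle to every other one, so an anyon gas is a strongly interacting system even if its Hamiltonian contains no potential.

The best-known prediction about this system is due to Laughlin \cite{Lau}, and was developed in \cite{FHL,CWWH}: for $\alpha=1-1/q$ the gas should superconduct, with $q$ particles acting as a single boson. The argument replaces the fluxes by their average. One then finds fermions that fill exactly $q$ Landau levels or, if the particles have $q$ internal states, one level for each state. The second variant is the relevant one for spin-$\frac12$ semions ($q=2$), and for the anyons of a doped fractional Chern insulator, which come in three valleys ($q=3$) \cite{ShiSen,LiEtAl}. Recent variational and numerical studies include \cite{KhaCha,SeoLeeCho,Zha}.

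Rigorous results at fixed statistics have mostly concerned the size of the energy. Building on \cite{LunSol}, Lundholm and Seiringer \cite{LunSei} showed that the one-component ideal gas at density $\rho$ has an energy per particle of order $\alpha\rho$. Ataei, Fournais and Solovej \cite{AFS} have recently proved that its thermodynamic limit exists and is continuous in $\alpha$. More is known in mean-field limits, in which $\alpha$ tends to $0$ or $1$ as the particle number grows; see for instance \cite{LunRou,GirRou}. Superconductivity is not visible at this precision, since the energy barrier responsible for flux quantization is only of order $\rho$ for the entire system. To our knowledge, no such barrier and no Meissner effect have been proved for an anyon gas.

In this work we prove both, together with off-diagonal long-range order, for the $q$-component gas and every $q\ge2$. The Hamiltonian is the kinetic energy of point-like anyons, with the scale-invariant boundary conditions of the Pauli operator \cite{AhaCas}. For $q=2$ this is the model of Girvin, MacDonald, Fisher, Rey and Sethna \cite{GMFRS}. For $q=3$ it has recently been obtained by Li, Nosov, Han, Chen, Wang and Khalaf \cite{LiEtAl} as the kinetic part of the low-energy theory of charge-$2e/3$ anyons. Its ground state in the absence of external flux is explicit. Our main task is to bound the energy from below when flux is present, where the ground state is not known.

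\section{Model and main results}

Fix an integer $q\ge2$ and let $\alpha=1-1/q$. We consider $N=qn$ particles on the torus $\T=\C/(L\Z+iL\Z)$, at density $\rho=N/L^2$, in a constant magnetic field $B$ with $BL^2\in2\pi\Z$. Particle $j$ has position $z_j$ and internal state, or species, $s_j\in\{1,\dots,q\}$. Each species occurs $n$ times. Let $e_s\in\R^q$ be the $s$-th unit vector minus $q^{-1}(1,\dots,1)$, so that
\begin{equation}\label{eq:neutral}
K_{jk}:=e_{s_j}\cdot e_{s_k}=\delta_{s_js_k}-\frac1q,\qquad \sum_{s=1}^q e_s=0 .
\end{equation}
Let $\vartheta$ be the odd theta function of $\T$. It has simple zeros exactly at the lattice points, and
$$
\vartheta'(0)=1,\qquad \vartheta(z+L)=-\vartheta(z),\qquad \vartheta(z+iL)=-e^{\pi-2\pi iz/L}\vartheta(z).
$$
For $Z=(z_1,\dots,z_N)\in\C^N$ we put
$$
w(Z):=\prod_{j<k}|\vartheta(z_j-z_k)|^{2K_{jk}}\prod_j e^{-B(\im z_j)^2},\qquad \zeta(Z):=\frac1L\sum_j e_{s_j}z_j .
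$$

Anyon wave functions on a torus have several components \cite{WDF}. Define unitaries on $\C^q$ by $(U_1v)_p=e^{-2\pi ip/q}v_p$ and $(U_2v)_p=v_{p+1}$, $p\in\Z/q\Z$. Then $U_1U_2=e^{2\pi i/q}U_2U_1$ and $U_1^q=U_2^q=1$. Let $\theta\in\R^2$ denote the external fluxes through the two holes of the torus. We write $\cC_N(B,\theta)$ for the space of smooth functions $f\colon\C^N\to\C^q$ that are symmetric within each species and satisfy
\begin{equation}\label{eq:bc}
\begin{aligned}
f(\dots,z_j+L,\dots)&=e^{i\theta_1}\,U_1f(Z),\\
f(\dots,z_j+iL,\dots)&=e^{i\theta_2}\,e^{\pi\alpha-2\pi i e_{s_j}\cdot\zeta(Z)}\,e^{BL^2/2-iBLz_j}\,U_2f(Z).
\end{aligned}
\end{equation}
These conditions are compatible by the commutation relation, and they make $|f|^2w$ periodic. We set
\begin{equation}\label{eq:form}
\|f\|^2:=\int_{\T^N}|f|^2w,\qquad Q[f]:=4\sum_{j=1}^N\int_{\T^N}|\db_jf|^2w,\qquad \db_j:=\frac{\partial}{\partial\bar z_j}.
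\end{equation}
Both integrals are finite (Lemma~\ref{lem:int}). The form $Q$ is closable, because $w$ is smooth and positive outside a closed null set. The Hamiltonian is the self-adjoint operator associated with the closure of $Q[f]+NB\|f\|^2$, and its ground-state energy is
$$
E_N(B,\theta):=NB+\inf\bigl\{Q[f]: f\in\cC_N(B,\theta),\ \|f\|=1\bigr\}.
$$

To recover the usual magnetic gauge picture, let $\Psi=\sqrt w f$. Away from coincidences the Hamiltonian acts on $\Psi$ as
$$
\sum_{j=1}^N(-i\nabla_j+\mathbf A_j)^2,\qquad \mathbf A_j=\nabla_j^\perp\log\sqrt w,\qquad
\operatorname{curl}\mathbf A_j=2\pi\sum_{k\ne j}K_{jk}\,\delta(z_j-z_k)-B .
$$
Since $K_{jk}\equiv\alpha$ modulo $1$, this is the kinetic energy of anyons with statistics parameter $\alpha$. When two particles of the same species meet, $\Psi$ vanishes like $|z_j-z_k|^{\alpha}$, as for the ideal anyons of \cite{LunSei}. When two particles of different species meet, it may grow like $|z_j-z_k|^{\alpha-1}$. This boundary condition is attractive, but it introduces neither a length scale nor a binding energy. Multiplying $f$ by $\prod_{j<k,\,s_j=s_k}\vartheta(z_j-z_k)$ gives a fermionic wave function whose weight and periodicity conditions do not refer to the species. The model thus describes identical anyons with an $SU(q)$ symmetry, in the sector of equal populations. For $q=1$ it would be the ideal Bose gas.

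Our first result concerns the response to magnetic flux. Let $d(\theta):=\dist\bigl(\theta,\frac{2\pi}q\Z^2\bigr)$.

\begin{theorem}[\textbf{Flux quantization and Meissner effect}]\label{thm:main}
There are constants $c>0$ and $N_0$, depending only on $q$, such that for all $N\ge N_0$, $L>0$ and $\theta\in\R^2$,
\begin{equation}\label{eq:flux}
c\,\rho\,d(\theta)^2\le E_N(0,\theta)\le\rho\,d(\theta)^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:meissner}
E_N(B,0)=NB\quad\text{for }B\ge0,\qquad E_N(B,0)\ge NB+cN|B|\quad\text{for }-c\rho\le B<0 .
\end{equation}
\end{theorem}

The bounds \eqref{eq:flux} say that flux is quantized, in the sense of Byers and Yang \cite{ByeYan}, in units of exactly $2\pi/q$, and that the superfluid stiffness is of the order of the density. From \eqref{eq:meissner} we get
$$
E_N(B,0)+E_N(-B,0)-2E_N(0,0)\ge cN|B|\qquad\text{for }|B|\le c\rho .
$$
For free fermions the corresponding quantity per particle is $O(B^2/\rho)$ in the thermodynamic limit. A kink of this kind is the origin of the Meissner effect in the ideal charged Bose gas \cite{Sch}. Indeed, add to $E_N(B,0)/L^2$ the field energy $(B-H)^2/2\mu$, where $H$ is an applied field and $\mu>0$. By \eqref{eq:meissner} and $Q\ge0$, the sum is minimal exactly at $B=0$ whenever $H=\mu\rho(1-t)$ with $0<t\le\min\{c,c/2\mu\}$. The field is therefore expelled for a whole interval of applied fields. The interval is shifted away from zero by the spontaneous magnetization of the gas.

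Our second result identifies the condensate. A \emph{cluster} is a set of $q$ particles, one of each species. We write $Z=(X,Y)$, where $X=(x_1,\dots,x_q)$ are the positions of a fixed cluster and $Y$ those of the other $N-q$ particles. By \eqref{eq:neutral}, a cluster carries no net statistical flux.

Let $B=0$ and $\theta=0$, and let $D=D(x,r)$ be the open disk with center $x$ and radius $r=(4\pi\rho)^{-1/2}$. If $Y$ has no point in $D$, then on $D^q$
$$
w(X,Y)=w(Y)\,|h_Y(X)|^2\,w_0(X),\qquad w_0(X):=\prod_{s<s'}|x_s-x_{s'}|^{-2/q},
$$
for a unique holomorphic function $h_Y$ with $h_Y(x,\dots,x)=1$. Multiplication by $h_Y$ gauges away the particles outside $D$. For such $Y$ we define
\begin{equation}\label{eq:Phi}
(\Phi(x)f)(Y):=n^{q/2}\Bigl(\int_{D^q}w_0\Bigr)^{-1/2}\int_{D^q}h_Y(X)f(X,Y)\,w_0(X)\,dX,
\end{equation}
and we set $(\Phi(x)f)(Y):=0$ otherwise. The operator $\Phi(x)$ maps into the Hilbert space of $N-q$ particles and annihilates an isolated cluster in $D$. It is local, in that it commutes with the covariant derivatives of particles away from $D$. By the Cauchy--Schwarz inequality, $\|\Phi(x)f\|^2$ is at most the probability that $D$ contains exactly one particle of each species.

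\begin{theorem}[\textbf{Off-diagonal long-range order}]\label{thm:odlro}
There are constants $c>0$ and $N_0$, depending only on $q$, such that for $N\ge N_0$ every normalized ground state $f$ at $B=0$, $\theta=0$ satisfies
$$
\langle\Phi(x)f,\Phi(y)f\rangle\ge c\qquad\text{for all }x,y\in\T .
$$
\end{theorem}

Hence the cluster density matrix $(\pi r^2)^{-1}\langle\Phi(x)f,\Phi(y)f\rangle$, whose trace is at most $N/q$, has an eigenvalue of order $N$. This is Yang's criterion for condensation \cite{Yan}.

Let us compare with earlier work. The zero-energy state is not new: its planar form appears in \cite{GMFRS} for $q=2$ and in \cite{LiEtAl} for $q=3$, and related exact solutions, also on the torus, are given in \cite{GreWil}. In \cite{GMFRS,LiEtAl}, long-range order is inferred from the analogy with a classical plasma; see also \cite{SeoLeeCho}. In \cite{LiEtAl} the electromagnetic response is obtained from an effective action built on this state. Theorem~\ref{thm:odlro} confirms the predicted order at fixed particle number, with no assumption on the plasma. The lower bounds in Theorem~\ref{thm:main} are of a different nature. They have to hold for all states, including those with vortices or with a very inhomogeneous density.

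We stress that the internal states and the Pauli boundary condition are both essential to our proof. Laughlin's prediction for the one-component gas of \cite{LunSei} remains open. Like the ideal Bose gas, the present gas has zero pressure, and we make no claim about a critical velocity or about positive temperature.

\section{Upper bounds}\label{sec:upper}

The upper bounds follow from the torus version of the zero-energy state. For $p\in\Z/q\Z$, let $\Gamma_p$ be the set of vectors $\sum_sk_se_s$ with $k\in\Z^q$ and $\sum_sk_s\equiv p$ modulo $q$, and put
$$
\Theta_p(Z):=\sum_{\lambda\in\Gamma_p}e^{-\pi|\lambda|^2+2\pi i\lambda\cdot\zeta(Z)} .
$$

\begin{lemma}[Trial states]\label{lem:upper}
We have $E_N(0,\theta)\le\rho\,d(\theta)^2$, and $E_N(B,0)=NB$ for $B\ge0$.
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma_p$ we have $\lambda\cdot e_s\equiv-p/q$ modulo $1$. Moreover $\Gamma_p+e_s=\Gamma_{p+1}$ and $|e_s|^2=\alpha$. It follows that the nonzero entire function $\Theta=(\Theta_p)_p$ belongs to $\cC_N(0,0)$. The function
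$$
f=\Theta\prod_je^{i(\theta_1\re z_j+\theta_2\im z_j)/L}\in\cC_N(0,\theta)
$$
satisfies $Q[f]=\rho|\theta|^2\|f\|^2$. The maps $f\mapsto U_1f$ and $f\mapsto U_2f$ preserve \eqref{eq:form} and shift $\theta$ by $(0,2\pi/q)$ and $(-2\pi/q,0)$, respectively. This proves the first claim.

If $BL^2=2\pi b>0$, let $u(z)=\sum_{k\in\Z}e^{-\pi bk^2+2\pi ibkz/L}$. Then $\Theta\prod_ju(z_j)$ is an entire element of $\cC_N(B,0)$, so $Q$ vanishes on it.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The idea is that $f(x,\dots,x,Y)$, as a function of $x$, is the wave function of a single particle of charge $q$ that does not see the other anyons. One-body estimates bound it in terms of its $\db$-derivative. Since this derivative is not controlled by the energy, we first construct a regularized cluster amplitude. We then show that the amplitude cannot be small in a state of low energy. This second step takes the place of the local exclusion principle in \cite{LunSol,LunSei}. As in those works, we gauge away the particles outside a small region and exploit scale invariance.

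\subsection{Preliminaries}

Throughout, $f\in\cC_N(B,\theta)$ is normalized, and $|x-y|$ denotes the distance on $\T$ when $x,y\in\T$. We use two integers $m\ge q+2$ and $M=C_0m$. The integer $C_0\ge2$ is fixed in Lemma~\ref{lem:cover} and $m$ is fixed in Proposition~\ref{prop:cluster}, both in terms of $q$ alone. Positive constants denoted by $c_q$ and $C_q$ depend on $q$ but not on $m$. The symbols $\lesssim$ and $\approx$ hide constants that depend on $q$ and $m$. We also fix a length $\ell\in\{L,L/2,L/4,\dots\}$ with
\begin{equation}\label{eq:ell}
2^{q+4}\ell\le L,\qquad 4^{q+1}M|B|\ell^2\le1 .
\end{equation}

For a set $I$ of $k$ particles, $k_s$ of which have species $s$, let
$$
w_I(Z_I):=\prod_{j<l\in I}|z_j-z_l|^{2K_{jl}},\qquad \chi(I):=\Bigl|\sum_{j\in I}e_{s_j}\Bigr|^2=\sum_{s=1}^q\Bigl(k_s-\frac kq\Bigr)^2 .
$$
The function $w_I$ is homogeneous of degree $\chi(I)-\alpha k$. The following lemma is standard power counting.

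\begin{lemma}[Integrability]\label{lem:int}
The function $w_I$ is locally integrable. So is $w_I\,(\diam Z_J)^{-2}$ for $J\subseteq I$ with $|J|\ge4$.
\end{lemma}

\begin{proof}
Connect the points by repeatedly adding the shortest segment between two different connected components, and let $d_1\le\dots\le d_{k-1}$ be the lengths of these segments. Then $|z_j-z_l|$ is comparable to $d_i$, where $i$ is the step at which $j$ and $l$ become connected. For each of the finitely many ordered trees, use the segments as integration variables. This gives an integral of $\prod_id_i^{\,b_i-1}$ over a bounded part of $\{0<d_1\le\dots\le d_{k-1}\}$, which converges if all the sums $b_1+\dots+b_i$ are positive. Such a sum equals the sum of $\chi(J')-\alpha|J'|+2(|J'|-1)$ over the components $J'$ after step $i$. Single points contribute zero, and every other component contributes more than $|J'|-2$. The factor $(\diam Z_J)^{-2}$ subtracts $2$ only once $J$ lies in a single component.
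\end{proof}

Let $D=D(x,R)$ with $R\le2^{q+1}\ell$. Suppose that the particles in $D$ are those in $I$, with $|I|\le M$, and freeze the others at distinct points outside $D$. The logarithm of each factor of $w$ involving a frozen particle is harmonic in $D$, and $\vartheta(z)/z$ is even and has no zeros for $|z|<L$. Therefore, on $D^I$,
\begin{equation}\label{eq:local}
w(Z)=|h(Z_I)|^2\,w_I(Z_I)\prod_{j\in I}e^{-B|z_j-x|^2/2},
\end{equation}
with $h$ holomorphic, zero-free and symmetric. Here and below, symmetry is always meant within each species. By \eqref{eq:ell}, the last product lies between $1/2$ and $2$.

Let $f_D$ be the orthogonal projection of $f$ onto the holomorphic functions in $L^2(D^I,w\,dZ_I)$. Letting $I$ and the frozen particles vary, this defines $f_D(Z)$ for almost every $Z$ with at most $M$ points in $D$. The function $f_D$ is symmetric. It obeys \eqref{eq:bc}, since the multipliers there are holomorphic.

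\begin{lemma}[Holomorphic approximation]\label{lem:hol}
In this situation,
$$
\int_{D^I}|f-f_D|^2w\,dZ_I\lesssim R^2\sum_{j\in I}\int_{D^I}|\db_jf|^2w\,dZ_I .
$$
\end{lemma}

\begin{proof}
We use H\"ormander's theorem \cite[Theorem~2.2.3]{Hor}: if $\Omega\subset\C^k$ is bounded and pseudoconvex, $\varphi$ is plurisubharmonic, and $\omega\in L^2(\Omega,e^{-\varphi})$ is a $\db$-closed $(0,1)$-form, then $\db v=\omega$ has a solution with $\int_\Omega|v|^2e^{-\varphi}\le e(\diam\Omega)^2\int_\Omega|\omega|^2e^{-\varphi}$.

Write $w_I=|P|^2e^{-\varphi}$, where $P$ is the product of the Vandermonde determinants of the species and $\varphi=\frac2q\sum_{j<l\in I}\log|z_j-z_l|$ is plurisubharmonic. Apply the theorem on $D^I$ to each component of $\omega=\db(Phf)=Ph\,\db f$. After antisymmetrizing $v$ within each species, $Phf-v$ is holomorphic and antisymmetric. It therefore equals $Phg$ with $g$ holomorphic. By \eqref{eq:local}, the claimed bound holds with $g$ in place of $f_D$, and hence also for $f_D$.
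\end{proof}

For a function $G$ of the position $x$ of a cluster, we write $|G|_B^2:=|G|^2e^{-qB(\im x)^2}$. The next lemma expresses the neutrality of a cluster.

\begin{lemma}[Collapsing a cluster]\label{lem:trace}
Suppose that $D=D(x,R)$, with $R\le2^{q+1}\ell$, contains at most $M$ points of $Y$. If $u$ is holomorphic on $D^q$, then
$$
R^{q+1}\,|u(x,\dots,x)|_B^2\,w(Y)\lesssim\int_{D^q}|u(X)|^2w(X,Y)\,dX .
$$
\end{lemma}

\begin{proof}
As in \eqref{eq:local},
$$
w(X,Y)\approx w(Y)\,e^{-qB(\im x)^2}\,|h(X)|^2\,w_0(X)\prod_{y_k\in D}\prod_{s=1}^q|x_s-y_k|^{2e_s\cdot e_{s_k}}
$$
with $h$ holomorphic, and $h(x,\dots,x)=1$ by \eqref{eq:neutral}. Let $A\subset D$ be the union of the circles centered at $x$ whose distance from $Y\cap D$ is at least $R/4M$. Its area is at least $\pi R^2/4$. On $A^q$ the last double product is $\approx1$, again by \eqref{eq:neutral}, and $w_0\gtrsim R^{1-q}$. Finally, $u(x,\dots,x)$ is the mean value of $hu$ over $A^q$. The Cauchy--Schwarz inequality gives the claim.
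\end{proof}

We need a measure of the local density. A \emph{cell} is a disk $D(x,R)$ with $R\in\{\ell,\ell/2,\dots\}$ and $x\in\frac R2(\Z+i\Z)$. For each $R$, every point is within $R/\sqrt8$ of the center of such a cell. A cell is \emph{heavy} for a finite configuration $Z$ if it contains at least $m$ points of $Z$. Fix $a\in\T$ and define
$$
\gamma(x):=e^{-|x-a|/\ell},\qquad \sigma(x,R):=\gamma(x)R^{1-q},\qquad S(Z):=\ell^{1-q}+\sum_{D(x,R)\text{ heavy}}\sigma(x,R).
$$
Note that $S$ can only increase when points are added, and that $\gamma$ varies by at most a factor $C_q$ over distances $C_q\ell$. We put
$$
\nu:=\frac2{q+1},\qquad\text{so that}\qquad (q-1)\nu=2-2\nu .
$$

Let $r_Z(x)$ be the minimum of $\ell$ and the distance from $x$ to the $m$-th nearest point of $Z$. This function is $1$-Lipschitz. If $R/4<r_Z(x)\le R/2$, then $x$ lies in a heavy cell of radius $R$. Hence
\begin{equation}\label{eq:rS}
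\int_\T\gamma\,r_Z^{-q-1}\lesssim S(Z).
\end{equation}
On the disk $D(z_j,r_Z(z_j)/2)$ we have $r_Z(x)\approx r_Z(z_j)$ and $|x-z_j|<r_Z(x)$, so every $x$ lies in fewer than $m$ of these disks. By H\"older's inequality and \eqref{eq:rS},
\begin{equation}\label{eq:NS}
\sum_j\gamma(z_j)\lesssim\int_\T\gamma\,r_Z^{-2}\lesssim\ell^{2-2\nu}S(Z)^\nu .
\end{equation}

For functions of $Z$ and of $Y$, respectively, we abbreviate
$$
\langle F\rangle:=\int_{\T^N}F\,|f|^2w\,dZ,\qquad \langle F\rangle':=n^q\int_{\T^{N-q}}F\,w(Y)\,dY .
$$
Here $n^q$ is the number of ways of choosing a cluster. Up to a constant depending on $N$, the quantity $S(Z)$ is bounded by $\ell^{1-q}+\sum_{|J|=m}(\diam Z_J)^{1-q}$. Since $(q-1)\nu<2$, Lemma~\ref{lem:int} gives $\langle S^\nu\rangle<\infty$. The energy near $a$ is measured by
$$
Q_a:=\sum_j\int_{\T^N}\gamma(z_j)^\nu\,|\db_jf|^2w .
$$

\subsection{The cluster amplitude}

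Fix a configuration $Y$ of $N-q$ distinct points. For a disk $D$ of radius $R_D\le2^{q+1}\ell$ containing at most $M-q$ points of $Y$, let
$$
G_D(x;Y):=f_D(x,\dots,x,Y),\qquad \eps_D(Y):=\frac1{w(Y)}\int_{D^q}|f-f_D|^2\,w(X,Y)\,dX .
$$
The function $G_D$ is holomorphic in $x\in D$.

Let $\cW(Y)$ be the family of cells $D(x,R)$ with $2R\le r_Y(x)\le16R$. Such a cell contains fewer than $m$ points of $Y$, and $R\le r_Y\le17R$ on it. The family therefore has bounded overlap. The concentric disks $\frac25D$, $D\in\cW(Y)$, cover $\T$, as one sees by choosing $R\in(r_Y/8,r_Y/4]$ at a given point. Let $(\psi_D)_{D\in\cW(Y)}$ be a smooth partition of unity, depending only on $\cW(Y)$, with $\psi_D\ge0$ supported in $\frac12D$ and $|\nabla\psi_D|\lesssim R_D^{-1}$. We define
$$
G(x;Y):=\sum_{D\in\cW(Y)}\psi_D(x)\,G_D(x;Y),\qquad \eps(x;Y):=\sum_{D\in\cW(Y)}\1_D(x)\,R_D^{-4}\,\eps_D(Y).
$$
If $f$ is entire, then $G(x;Y)=f(x,\dots,x,Y)$.

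Shift the particles of a cluster by $iL$, one after another. The statistical exponents in \eqref{eq:bc} add up to
\begin{equation}\label{eq:cancel}
\sum_s\Bigl(\pi\alpha-2\pi i\,e_s\cdot\Bigl(\zeta+i\sum_{s'<s}e_{s'}\Bigr)\Bigr)=\pi\Bigl|\sum_se_s\Bigr|^2=0 .
\end{equation}
Since $U_1^q=U_2^q=1$, we conclude that, whatever $Y$ is,
\begin{equation}\label{eq:Gbc}
G(x+L;Y)=e^{iq\theta_1}G(x;Y),\qquad G(x+iL;Y)=e^{iq\theta_2}e^{q(BL^2/2-iBLx)}G(x;Y).
\end{equation}
These are the boundary conditions for one particle of charge $q$.

\begin{lemma}[Energy of the cluster amplitude]\label{lem:G}
If $D$ is any disk for which $G_D$ is defined, $x\in\frac12D$ and $R_D\approx r_Y(x)$, then
\begin{equation}\label{eq:compare}
|G(x;Y)-G_D(x;Y)|_B^2\lesssim R_D^{-q-1}\eps_D(Y)+R_D^{3-q}\eps(x;Y).
\end{equation}
Moreover,
\begin{equation}\label{eq:dG}
|\db_xG|_B^2\lesssim r_Y^{1-q}\,\eps\qquad\text{and}\qquad \Bigl\langle\int_\T\gamma^\nu\eps\,dx\Bigr\rangle'\lesssim Q_a .
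\end{equation}
\end{lemma}

\begin{proof}
Let $D'\in\cW(Y)$ with $x\in\frac12D'$. Apply Lemma~\ref{lem:trace} to $f_D-f_{D'}$ on the disk with center $x$ and radius $\frac12\min\{R_D,R_{D'}\}$. This gives $|G_D-G_{D'}|_B^2\lesssim R_D^{-q-1}(\eps_D+\eps_{D'})$ at $x$, and \eqref{eq:compare} follows. The first bound in \eqref{eq:dG} is then a consequence of
$$
\db_xG=\sum_{D\in\cW(Y)}(\db\psi_D)\,(G_D-G).
$$

The left side of the second bound is at most a constant times
$$
\sum_{\text{cells }D=D(x,R)}\gamma(x)^\nu R^{-2}\,n^q\int_{\T^N}\1\bigl[X\subset D,\ D\in\cW(Y)\bigr]\,|f-f_D|^2w .
$$
Define $\tilde r_Z$ like $r_Z$, with $m+q$ in place of $m$. The condition in the integral implies
\begin{equation}\label{eq:cond}
2R\le\tilde r_Z(x)\le16R .
\end{equation}
We replace the condition $D\in\cW(Y)$ by \eqref{eq:cond}, which is symmetric in the particles. By symmetry, $n^q\1[X\subset D]$ may then be replaced by the number of clusters in $D$, which is at most $(m+q)^q$. Condition \eqref{eq:cond} is unaffected by moving particles within $D$, so Lemma~\ref{lem:hol} applies. Finally, a given particle $z_j$ lies in a bounded number of cells satisfying \eqref{eq:cond}, because $R\le\tilde r_Z(z_j)\le17R$ for each of them.
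\end{proof}

\subsection{Formation of clusters}

We first show that a polynomial which vanishes on all collapsed clusters has a large degree. For $q=2$ this is just divisibility. Bounds of this type are familiar from differential algebra \cite{Lev}.

\begin{lemma}[Degree bound]\label{lem:degree}
Let $p>0$, and let $g\ne0$ be a polynomial in $q\ge2$ groups of at least $p$ variables each, and possibly in further variables. Suppose that $g$ is symmetric in each group and vanishes whenever $q$ variables, one from each group, coincide. Then $\deg g\ge p^2/(q-1)^2$.
\end{lemma}

\begin{proof}
Identify $t$ variables of the first group pairwise with $t$ variables of the second, where $t\ge0$ is maximal such that the resulting polynomial $g_t$ is nonzero. Let $p'=p(q-2)/(q-1)$.

Suppose that $t\le p'$, which is always the case for $q=2$. By maximality and symmetry, $g_t$ is divisible by every difference of a remaining variable of the first group and a remaining variable of the second. Thus $\deg g\ge(p-t)^2\ge p^2/(q-1)^2$.

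If $t>p'$, regard the $t$ merged variables as a new group. Together with the groups $3,\dots,q$, it satisfies the hypothesis for $g_t$, with $q-1$ and $p'$ in place of $q$ and $p$. Since $p'/(q-2)=p/(q-1)$, the claim follows by induction.
\end{proof}

Consequently, particles in a disk must either form clusters or be pushed towards its boundary. To state this precisely, let
$$
t_k:=\tfrac12\quad\text{for }k<m+q,\qquad t_k:=2^{-1/M}\quad\text{for }k\ge m+q .
$$
Consider the situation of \eqref{eq:local}, with $m\le k=|I|\le M$. If $k\ge m+q$ and $I$ contains a cluster, we choose one. Let $I'$ be the rest of $I$, and let $Y$ consist of $Z_{I'}$ and the frozen particles. Let $O$ be the set of $(\xi,Z_{I'})\in D\times D^{I'}$ whose $i$-th coordinate lies in the annulus
$$
2i-1<4M|z-x|/R<2i,\qquad i=1,\dots,k-q+1 .
$$
In all other cases, put $O=\emptyset$. On $O$ the points lie in $\frac12D$ and are at least $R/4M$ apart.

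\begin{lemma}[Local alternative]\label{lem:alt}
With $\eta:=4\cdot2^{-c_qm}$, every symmetric holomorphic function $g$ on $D^I$ satisfies
$$
\int_{(t_kD)^I}|g|^2w\le\eta\int_{D^I}|g|^2w+CR^{q-1}\int_O|g(\xi,\dots,\xi,Z_{I'})|_B^2\,w(Y)\,d\xi\,dZ_{I'},
$$
where $C$ depends only on $q$ and $m$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:local} by $w_0$ and collapse the cluster to $\xi$. By \eqref{eq:neutral}, this gives
$$
|h(\xi,\dots,\xi,Z_{I'})|^2\,w_{I'}\approx e^{-qB(\im\xi)^2}w(Y).
$$
After replacing $g$ by $hg$, it therefore suffices to prove the bound with $\eta/4$ in place of $\eta$, with the weights $w_I$ and $w_{I'}$, and with $B=0$. All three terms then scale in the same way, so we may take $D=D(0,1)$.

Expand $g=\sum_dg_d$ into homogeneous polynomials. They are symmetric, and by rotation invariance they are orthogonal in $L^2((tD)^I,w_I)$ for every $t\le1$. Moreover,
$$
\int_{(tD)^I}|g_d|^2w_I=t^{\beta_d}\int_{D^I}|g_d|^2w_I,\qquad \beta_d=2d+\chi(I)+(2-\alpha)k\ge m .
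$$
If $k<m+q$, then $t_k^{\beta_d}\le2^{-m}$ for all $d$, and we are done. Otherwise, the terms with $\beta_d\ge k^2/2q^4$ satisfy $t_k^{\beta_d}\le2^{-m/(2q^4C_0)}$.

Suppose that some $d$ has $\beta_d<k^2/2q^4$. Then $\chi(I)<k^2/4q^2$, so every species occurs at least $k/2q$ times in $I$. Also $d<k^2/4q^4$. By Lemma~\ref{lem:degree}, collapsing the cluster is an injective map on the finite-dimensional space of symmetric homogeneous polynomials of degree $d$. The norm of $g_d$ is thus controlled by the Taylor coefficients of order $d$ of $g(\xi,\dots,\xi,Z_{I'})$. By Cauchy's formula, these are controlled by the $L^2$-norm of this function on the product of annuli $O$, where $w_{I'}\approx1$. Only boundedly many $d$ occur, and the lemma follows.
\end{proof}

It remains to find enough disks to which the lemma can be applied. To each cell $D(x,R)$ we attach the \emph{test disks} $D=D(x,2^{i/M}R)$, $1\le i\le(q+1)M$, and we put $\sigma_D:=\sigma(x,R)$. Test disks attached to different cells are counted separately. A test disk is \emph{contracted} for $Z$ if it contains $k\in[m,M]$ points, all of which lie in $t_kD$. We give it the weight
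$$
\tau_D(Z):=\sigma_D\bigl(S(Z\setminus D)+\sigma_D\bigr)^{\nu-1}\le\sigma_D^\nu ,
$$
which depends only on the particles outside $D$. The first part of the next lemma is in the spirit of the splitting argument of \cite{LunSol}.

\begin{lemma}[Covering]\label{lem:cover}
For a suitable $C_0$ and every configuration $Z$ of distinct points,
\begin{gather}
S(Z)^\nu\le\ell^{2\nu-2}+4\sum_{D\text{ contracted}}\tau_D(Z),\label{eq:cover1}\\
\sum_{D\,:\,|Z\cap D|\ge m}\tau_D(Z)\le C_qM\,S(Z)^\nu ,\label{eq:cover2}
\end{gather}
where both sums run over test disks.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large power of $2$. Call a heavy cell $D(x,R)$ \emph{good} if there is no heavy cell $D(x',R/\Lambda)$ with $|x-x'|\le2^{q+2}R$. A given heavy cell prevents at most $C_q$ cells from being good. The heavy cells that are not good therefore carry at most a fraction $C_q\Lambda^{1-q}$ of the sum of $\sigma$ over all heavy cells. We fix $\Lambda$, depending only on $q$, so that this fraction is at most $1/2$. Then
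\begin{equation}\label{eq:good}
S(Z)\le\ell^{1-q}+2\sum_{\text{good}}\sigma(x,R).
\end{equation}
For a good cell, $D(x,2^{q+1}R)$ is covered by $C_0$ cells of radius $R/\Lambda$, none of which is heavy. This defines $C_0$, and shows that this disk contains fewer than $M$ points.

Every good cell has a contracted test disk. Indeed, if one of the annuli $2^{u-1}R\le|z-x|<2^uR$, $u=1,\dots,q$, is empty, we take $D=D(x,2^uR)$. Otherwise $D(x,2^qR)$ contains at least $m+q$ points. One of the $M$ annuli $2^{(i-1)/M}R\le|z-x|<2^{i/M}R$ with $qM<i\le(q+1)M$ is empty, and we take $D=D(x,2^{i/M}R)$. In both cases $S(Z\setminus D)+\sigma_D\le2S(Z)$. Multiplying \eqref{eq:good} by $S(Z)^{\nu-1}$ gives \eqref{eq:cover1}.

For \eqref{eq:cover2}, consider from now on only test disks with at least $m$ points, and let $R$ denote the radius of the cell to which $D$ is attached. If $2^{q+2}R\le\ell$, then $D$ is contained in a heavy cell of radius $2^{q+2}R$, and each heavy cell arises in this way from at most $C_qM$ test disks. The other test disks are accounted for by the term $\ell^{1-q}$ in $S$. Hence
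\begin{equation}\label{eq:sigmasum}
\sigma_D\le C_qS(Z),\qquad \sum_D\sigma_D\le C_qM\,S(Z).
\end{equation}
Let $\Sigma_D$ be the sum of $\sigma$ over the heavy cells of radius at most $R$ that meet $D$. The larger cells that meet $D$ contribute at most $C_q\sigma_D$, so that
$$
S(Z\setminus D)\ge S(Z)-\Sigma_D-C_q\sigma_D .
$$
If $\Sigma_D\le S(Z)/2$, it follows that $\tau_D\le C_q\sigma_DS(Z)^{\nu-1}$, and we sum these terms using \eqref{eq:sigmasum}.

For any two disks with $\Sigma_D>S(Z)/2$, the sums $\Sigma_D$ have a cell in common. There are thus at most $C_qM$ such disks for each $R$. All of them lie within $C_q\ell$ of each other, so their values of $\gamma$ agree up to a factor $C_q$. Their contribution to \eqref{eq:cover2} is at most $\sum\sigma_D^\nu$, which is bounded by $C_qM$ times a geometric series in $R$. By \eqref{eq:sigmasum}, the largest term of this series is at most $C_qS(Z)^\nu$.
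\end{proof}

\begin{proposition}[Clustering inequality]\label{prop:cluster}
If $m$ is large enough, depending only on $q$, then
$$
\langle S^\nu\rangle\lesssim\ell^{2\nu-2}+\ell^{2\nu}Q_a+\Bigl\langle S(Y)^{\nu-1}\int_\T\gamma\,|G|_B^2\,dx\Bigr\rangle' .
$$
\end{proposition}

\begin{proof}
Fix a test disk $D$, the set $I$ of particles in it, with $m\le k=|I|\le M$, and the positions of the other particles. On $O$ we have $r_Y(\xi)\approx R_D$, because $D$ contains at least $m$ points of $Y$ and no point of $Y$ is within $R_D/4M$ of $\xi$. We apply Lemma~\ref{lem:alt} to $f_D$, whose norm is at most that of $f$, and then use \eqref{eq:compare} and Lemma~\ref{lem:hol}. The result is
\begin{multline}\label{eq:onedisk}
\int_{(t_kD)^I}|f|^2w\le2\eta\int_{D^I}|f|^2w+CR_D^2\sum_{j\in I}\int_{D^I}|\db_jf|^2w\\
+C\int_O\bigl(R_D^{q-1}|G|_B^2+R_D^2\,\eps\bigr)\,w(Y)\,d\xi\,dZ_{I'},
\end{multline}
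with $C$ depending on $q$ and $m$. Multiply by $\tau_D$, integrate over the particles outside $D$, and sum over $I$ and $D$.

By \eqref{eq:cover1}, the left side becomes at least $\frac14(\langle S^\nu\rangle-\ell^{2\nu-2})$. By \eqref{eq:cover2}, the first term on the right becomes at most $2\eta C_qM\langle S^\nu\rangle$. Now $\eta$ decays exponentially in $m$, while $M=C_0m$. We fix $m$ such that $2\eta C_qM\le1/8$. Since $\langle S^\nu\rangle<\infty$, this term can be absorbed on the left.

For every $z\in\T$,
\begin{equation}\label{eq:scales}
\sum_{D\ni z}\sigma_D^\nu R_D^2\lesssim\gamma(z)^\nu\sum_{i\ge0}(2^{-i}\ell)^{2\nu}\lesssim\gamma(z)^\nu\ell^{2\nu}.
\end{equation}
The second term on the right of \eqref{eq:onedisk} therefore contributes $\lesssim\ell^{2\nu}Q_a$.

In the last term, symmetry allows us to take the chosen cluster to be $X$, at the cost of a factor $n^q$. The set $I'$ is then determined by $Y$ and $D$. By \eqref{eq:scales} and \eqref{eq:dG}, the part involving $\eps$ contributes $\lesssim\ell^{2\nu}Q_a$.

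For the part involving $G$, consider a cell that is heavy for $Y$ but not for $Y\setminus D$. It contains a point of $Y\cap D$ and at least one other point of $Y$. On $O$, its radius is therefore at least $R_D/8M$. Summing over such cells, we find $S(Y)\lesssim S(Y\setminus D)+\sigma_D$, that is,
$$
\tau_DR_D^{q-1}\lesssim\gamma(\xi)\,S(Y)^{\nu-1}\qquad\text{on }O .
$$
For given $\xi$ and $Y$, only boundedly many test disks contain $\xi$ and satisfy $R_D\approx r_Y(\xi)$. This gives the last term in the proposition.
\end{proof}

\subsection{Energy bounds}

From now on $m$ is fixed, so all constants depend only on $q$. We treat two cases together:
\begin{itemize}
\item[(i)] $B=0$ and $d(\theta)>0$. We take $\ell=2^{-q-4}L$ and $\kappa=1/d(\theta)$.
\item[(ii)] $B<0$. We take the largest $\ell$ allowed by \eqref{eq:ell}, and $\kappa=1$. Since $|B|L^2\ge2\pi$, we have $|B|\ell^2\approx1$.
\end{itemize}
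In both cases $\kappa\gtrsim1$.

\begin{lemma}[One-body bound]\label{lem:onebody}
In both cases, every smooth function $G$ obeying \eqref{eq:Gbc} satisfies
$$
|G(x)|_B\lesssim\kappa\int_\T\frac{e^{-2|x-y|/\ell}}{|x-y|}\,|\db G(y)|_B\,dy .
$$
\end{lemma}

\begin{proof}
In case (i), choose $\theta'\in[-\pi,\pi]^2$ congruent to $q\theta$ modulo $2\pi\Z^2$, so that $|\theta'|=q\,d(\theta)$. Put
$$
z_0=\frac L{2\pi}(\theta_2'-i\theta_1'),\qquad \mathcal K(z)=e^{-i\theta_1'z/L}\,\frac{\vartheta(z+z_0)}{\vartheta(z_0)\,\vartheta(z)} .
$$
Then $\mathcal K(z+L)=e^{-i\theta'_1}\mathcal K(z)$ and $\mathcal K(z+iL)=e^{-i\theta'_2}\mathcal K(z)$. On $\T$, the only pole of $\mathcal K$ is a simple one at $0$, with residue $1$. Thus $\mathcal K(y-x)G(y)$ is periodic in $y$, and Stokes' theorem gives
$$
G(x)=-\frac1\pi\int_\T\mathcal K(y-x)\,\db G(y)\,dy .
$$
On the fundamental square centered at $0$ we have $|\vartheta(z)|\approx|z|$, and hence $|\mathcal K(z)|\lesssim(|\theta'||z|)^{-1}$. This proves the claim, since $\ell\approx L$.

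In case (ii), let $b=q|B|$. There is an entire function $F$ with $F(x)=1$ and
$$
\log|F(z)|=\tfrac b2\bigl((\im z)^2-(\im x)^2\bigr)-\tfrac b4|z-x|^2,
$$
because the right side is harmonic. As $|G|_B$ is periodic, $FG$ has Gaussian decay. The Cauchy--Pompeiu formula on $\C$ gives
$$
|G(x)|_B\le\frac1\pi\int_\C\frac{e^{-b|z-x|^2/4}}{|z-x|}\,|\db G(z)|_B\,dz .
$$
We sum over the periods and use $b\ell^2\approx1$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. Fix $Y$, and let $k_\ell(x)=e^{-|x|/\ell}/|x|$ on $\T$. By Lemma~\ref{lem:onebody}, \eqref{eq:dG} and the identity $(q+1)(1-\nu)=q-1$,
$$
\gamma^{1/2}|G|_B\lesssim\kappa\;k_\ell*\Bigl[\bigl(\gamma\,r_Y^{-q-1}\bigr)^{(1-\nu)/2}\bigl(\gamma^\nu\eps\bigr)^{1/2}\Bigr].
$$
The norm of $k_\ell$ in $L^{2/(1+\nu)}(\T)$ is $\lesssim\ell^\nu$. We estimate the bracket in $L^{2/(2-\nu)}(\T)$ by H\"older's inequality and \eqref{eq:rS}. Young's inequality then yields
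$$
\int_\T\gamma\,|G|_B^2\,dx\lesssim\kappa^2\ell^{2\nu}\,S(Y)^{1-\nu}\int_\T\gamma^\nu\eps\,dx .
$$
When this is inserted in Proposition~\ref{prop:cluster}, the powers of $S(Y)$ cancel. By \eqref{eq:dG} we obtain $\langle S^\nu\rangle\lesssim\ell^{2\nu-2}+\kappa^2\ell^{2\nu}Q_a$, and hence, by \eqref{eq:NS},
$$
\Bigl\langle\sum_j\gamma(z_j)\Bigr\rangle\lesssim1+\kappa^2\ell^2Q_a .
$$
The integrals of $\gamma$ and $\gamma^\nu$ over $a\in\T$ are both $\approx\ell^2$. Integrating over $a$, we arrive at
$$
N\lesssim\frac{L^2}{\ell^2}+\kappa^2\ell^2\,Q[f].
$$
In case (i) this reads $N\lesssim1+L^2Q[f]/d(\theta)^2$, so that $Q[f]\gtrsim\rho\,d(\theta)^2$ for $N\ge N_0$. In case (ii) it reads $N\lesssim|B|L^2+Q[f]/|B|$, so that $Q[f]\gtrsim N|B|$ if $|B|/\rho$ is small enough. Together with $Q\ge0$ and Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:main}.\qed

\subsection{Long-range order}

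We finally prove Theorem~\ref{thm:odlro}. Let $B=0$, $\theta=0$ and $\ell=2^{-q-4}L$, and let $f$ be a normalized ground state. By Lemma~\ref{lem:upper}, it is a limit of functions $f_i\in\cC_N(0,0)$ with $Q[f_i]\to0$. Let $P=\prod_{j<k,\,s_j=s_k}\vartheta(z_j-z_k)$. Since $w/|P|^2$ is locally bounded below, $Pf$ is locally square integrable and $\db(Pf)=0$. By antisymmetry and \eqref{eq:bc}, the entire function $Pf$ vanishes on the zero set of $P$. Hence $f$ is entire and belongs to $\cC_N(0,0)$.

The amplitude $G(x;Y)=f(x,\dots,x,Y)$ is then entire in $x$, and periodic by \eqref{eq:Gbc}. It is thus a function $G(Y)$ of $Y$ alone. The configuration $Y$ consists of $n-1$ clusters, so by \eqref{eq:cancel} the same argument shows that $G(Y)$ is invariant under a common translation of all its arguments. The measure $|G(Y)|^2w(Y)\,dY$ therefore has a constant one-body density.

Since $\gamma\approx1$ on $\T$, the bound \eqref{eq:NS} shows that both $S(Z)^\nu$ and $S(Y)^\nu$ are $\gtrsim NL^{2\nu-2}$. Proposition~\ref{prop:cluster}, with $Q_a=0$, gives
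$$
NL^{2\nu-2}\lesssim L^{2\nu-2}+\bigl(NL^{2\nu-2}\bigr)^{1-1/\nu}L^2\,\langle|G|^2\rangle' .
$$
For $N\ge N_0$ we conclude that
\begin{equation}\label{eq:contact}
\langle|G|^2\rangle'\gtrsim\rho^{(q+1)/2}.
\end{equation}

In \eqref{eq:Phi}, the function $h_Yf$ is holomorphic in $X$, and $w_0$ is invariant under rotations about $x$. Only the constant term of the Taylor series contributes, so
$$
(\Phi(x)f)(Y)=n^{q/2}\Bigl(\int_{D^q}w_0\Bigr)^{1/2}\,\1\bigl[Y\cap D(x,r)=\emptyset\bigr]\,G(Y).
$$
By scaling, $\int_{D^q}w_0=c_qr^{q+1}$. In the normalized measure proportional to $|G|^2w\,dY$, the probability that $D(x,r)\cup D(y,r)$ contains a point of $Y$ is at most $2\pi r^2\rho=1/2$. Using \eqref{eq:contact}, we obtain
$$
\langle\Phi(x)f,\Phi(y)f\rangle\ge\tfrac12\,c_q\,r^{q+1}\,\langle|G|^2\rangle'\gtrsim(r^2\rho)^{(q+1)/2}\gtrsim1 ,
$$
which proves Theorem~\ref{thm:odlro}.\qed

\begin{thebibliography}{99}

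\bibitem{AhaCas} Y. Aharonov and A. Casher, \emph{Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979), 2461.

\bibitem{AFS} A. Ataei, S. Fournais and J. P. Solovej, \emph{Existence and continuity of the thermodynamic limit for anyons}, arXiv:2612.39050.

\bibitem{ByeYan} N. Byers and C. N. Yang, \emph{Theoretical considerations concerning quantized magnetic flux in superconducting cylinders}, Phys. Rev. Lett. \textbf{7} (1961), 46.

\bibitem{CWWH} Y.-H. Chen, F. Wilczek, E. Witten and B. I. Halperin, \emph{On anyon superconductivity}, Int. J. Mod. Phys. B \textbf{3} (1989), 1001.

\bibitem{FHL} A. L. Fetter, C. B. Hanna and R. B. Laughlin, \emph{Random-phase approximation in the fractional-statistics gas}, Phys. Rev. B \textbf{39} (1989), 9679.

\bibitem{GirRou} T. Girardot and N. Rougerie, \emph{Semiclassical limit for almost fermionic anyons}, Commun. Math. Phys. \textbf{387} (2021), 427.

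\bibitem{GMFRS} S. M. Girvin, A. H. MacDonald, M. P. A. Fisher, S.-J. Rey and J. P. Sethna, \emph{Exactly soluble model of fractional statistics}, Phys. Rev. Lett. \textbf{65} (1990), 1671.

\bibitem{GreWil} M. Greiter and F. Wilczek, \emph{Exact solutions and the adiabatic heuristic for quantum Hall states}, Nucl. Phys. B \textbf{370} (1992), 577.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89.

\bibitem{KhaCha} A. Khalifa and S. Chatterjee, \emph{Continuum neural wavefunctions for anyons on a torus: superfluidity in the semion gas}, arXiv:2610.36567.

\bibitem{Lau} R. B. Laughlin, \emph{Superconducting ground state of noninteracting particles obeying fractional statistics}, Phys. Rev. Lett. \textbf{60} (1988), 2677.

\bibitem{Lev} H. Levi, \emph{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. \textbf{51} (1942), 532.

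\bibitem{LiEtAl} Q. Li, P. A. Nosov, Z. Han, S.-Y. Chen, T. Wang and E. Khalaf, \emph{Resonantly interacting $2e/3$ anyons: a controlled microscopic theory of anyon superconductivity}, arXiv:2611.05529.

\bibitem{LunRou} D. Lundholm and N. Rougerie, \emph{The average field approximation for almost bosonic extended anyons}, J. Stat. Phys. \textbf{161} (2015), 1236.

\bibitem{LunSei} D. Lundholm and R. Seiringer, \emph{Fermionic behavior of ideal anyons}, Lett. Math. Phys. \textbf{108} (2018), 2523.

\bibitem{LunSol} D. Lundholm and J. P. Solovej, \emph{Hardy and Lieb--Thirring inequalities for anyons}, Commun. Math. Phys. \textbf{322} (2013), 883.

\bibitem{Sch} M. R. Schafroth, \emph{Superconductivity of a charged ideal Bose gas}, Phys. Rev. \textbf{100} (1955), 463.

\bibitem{SeoLeeCho} D. Seo, T. Lee and G. Y. Cho, \emph{Wavefunctions for anyon superconductors}, arXiv:2609.04187.

\bibitem{ShiSen} Z. D. Shi and T. Senthil, \emph{Doping a fractional quantum anomalous Hall insulator}, arXiv:2409.20567.

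\bibitem{WDF} X. G. Wen, E. Dagotto and E. Fradkin, \emph{Anyons on a torus}, Phys. Rev. B \textbf{42} (1990), 6110.

\bibitem{Yan} C. N. Yang, \emph{Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors}, Rev. Mod. Phys. \textbf{34} (1962), 694.

\bibitem{Zha} Y.-H. Zhang, \emph{Variational wavefunctions for ideal anyon gas: superfluid and skyrmion Hall crystal}, arXiv:2610.40657.

\end{thebibliography}

\end{document}
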